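\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{prop}[theor]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hdim}{Hdim}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Green's Mapping of a Real Julia Set:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By Fatou's theorem, a bounded analytic function $f$ on the unit disc $\bD$
converges along almost every radius. It is harder to find radii on which $f$
has finite variation. Beurling \cite{beurling} found them, outside a set of
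zero capacity, for functions with finite Dirichlet integral. Bourgain
\cite{bourgain} found a set of them of Hausdorff dimension one for every
bounded $f$. This note concerns the same question for the derivative. We call
$\zeta\in\partial\bD$ a \emph{good direction} for $f$ if
\begin{equation}\label{good}
 \int_{r_0}^1|f''(r\zeta)|\,dr<\infty\qquad\text{for } 0<r_0<1 .
\end{equation}

\subsection{Conformal Maps and Covering Maps}

Anderson \cite{anderson} conjectured that every conformal map of $\bD$ has a
good direction. Jones and M\"uller proved this in \cite{JM97} through an
estimate for Bloch functions, and they treated universal covering maps of
planar domains in \cite{JM99}.

\subsection{Green's Mapping}

The Green's mapping $T$ of a domain $\Omega$ sends radii to the gradient lines
of the Green's function that issue from its pole, see \cite{AJ}. It is defined
on a disc with radial slits, the Green's fundamental domain $H$. In 1999 Binder
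asked whether $T$ always has a good direction. Binder, M\"uller and Yuditskii
\cite{BMY} showed that it does when $\Omega=\overline{\bC}\setminus E_0$, where
$E_0$ is the Julia set of $z^2-\lambda$ and $\lambda>2+\sqrt2$. Their proof,
the only one we know of, passes through comb domains, the Poincar\'e function
and Herglotz representations. We obtain their theorem, for all $\lambda>2$,
from one quadratic inequality and Cauchy's estimate.

\subsection{Main Result}

Let $P(z)=z^2-\lambda$ with $\lambda>2$. Its Julia set $E_0$ is real and
consists of the points with bounded orbit. Let $g$ be the Green's function of
$\Omega=\overline{\bC}\setminus E_0$ with pole at infinity, and put
\[
 a=\frac{2g(0)}{\pi},\qquad b=e^{-\pi a},\qquad
 \beta=\frac12\log_2(2\lambda)>1 .
\]
The domain $H$ is $\bD$ with the slits
\[
 S_{k,m}=\{se^{-i\pi k/2^m}:\ e^{-\pi a/2^m}\le s<1\},
 \qquad m\ge1,\quad k\in\bZ\text{ odd},
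\]
removed, and $T$ is the inverse of the B\"ottcher function of $P$, continued to
$H$ (see Section~\ref{s-bottcher}). For $N\in\bN$, let $F_N$ be the set of
numbers $\psi=\sum_{k\ge1}\varepsilon_k2^{-k}$, $\varepsilon_k\in\{0,1\}$, in
which no $N+2$ consecutive digits are all equal.

\begin{theor}[Main Theorem]\label{main}
For every $\lambda>2$ there is $C=C(\lambda)$ such that for all $N\in\bN$ and
$\psi\in F_N$, with $\zeta=e^{-i\pi\psi}$,
\begin{equation}\label{main-int}
 \int_0^1\Big|T''(r\zeta)-\frac{2}{(r\zeta)^3}\Big|\,dr\le C\,4^N .
\end{equation}
In particular,
\begin{equation}\label{main-r0}
 \int_{r_0}^1|T''(r\zeta)|\,dr\le C\,4^N+r_0^{-2},\qquad 0<r_0<1 .
\end{equation}
Moreover,
\[
 \Hdim(F_N)\ge\frac{N}{N+1}>1-\frac1N .
\]
\end{theor}

\paragraph{Remark:} The mapping $T$ has a pole at the origin, with principal
part $1/w$. So the integral of $|T''|$ over all of $(0,1)$, as printed in
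\cite[Theorem 1.1]{BMY}, diverges at $r=0$ in every direction. The integral
actually estimated in \cite[Section 4]{BMY} is taken over $b<r<1$. This is the
case $r_0=b$ of \eqref{main-r0}. In \eqref{main-int} we keep the whole radius
and subtract the pole.

\subsection{Structure of the paper}

The idea is to estimate $\Im T$, which is small near the unit circle because
$E_0$ is real. Section 2 shows that $|\Im T(w)|\le C(1-|w|)^\beta$. Section 3
shows that a radius with $\psi\in F_N$ keeps a distance of order $2^{-N}(1-r)$
from the slits, and it estimates the dimension of $F_N$. In Section 4, Cauchy's
estimate then gives $|T''|\le C4^N(1-r)^{\beta-2}$, which is integrable since
$\beta>1$. We end with a by-product: almost every direction is good.

The sets $F_N$, and the observation that these directions keep away from the
slits, come from \cite{BMY}. So does the principle that convergence is due to
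$P^{\circ n}$ expanding faster than $2^n$. The description of $H$ is known
\cite{SY,LS}, and we include its short proof. Proposition~\ref{p-im} is akin to
the \L ojasiewicz--Siciak inequalities, which bound a Green's function from
below by a power of the distance to the set; see \cite{BK,protin} for Cantor
sets and Julia sets. The ellipses in Lemma~\ref{l-ell} are modelled on the
classical metric $|dx|/\sqrt{4-x^2}$, which $x^2-2$ expands by the factor $2$.
Apart from the textbook facts stated in Section~\ref{s-bottcher}, we use no
result from these papers.

Constants depend only on $\lambda$ unless indicated otherwise.

\section{Preparation I}

\subsection{The B\"ottcher Function and Green's Mapping}\label{s-bottcher}

If $|z|\ge\lambda$, then $|P(z)|\ge(\lambda-1)|z|$, so the orbit of $z$
escapes. Hence $E_0\subset(-\lambda,\lambda)$, and $0\notin E_0$ because
$P(0)=-\lambda$. We use two standard facts, see \cite[\S 9]{milnor} or
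\cite{CG}.
\begin{enumerate}
\item The function $g(z)=\lim 2^{-n}\log^+|P^{\circ n}(z)|$ is continuous on
$\bC$, vanishes exactly on $E_0$, tends to $\infty$ at $\infty$, and satisfies
$g\circ P=2g$.
\item (B\"ottcher's theorem.) There is a unique conformal map $T(w)=1/w+O(1)$
of the disc $|w|<e^{-g(0)}=\sqrt b$ onto $\{g>g(0)\}\cup\{\infty\}$ such that
\begin{equation}\label{bott}
 T(w)^2-\lambda=T(w^2),\qquad g(T(w))=-\log|w| .
\end{equation}
\end{enumerate}

\begin{lemma}\label{l-ext}
The map $T$ continues analytically to $H\setminus\{0\}$, and \eqref{bott} holds
there.
\end{lemma}

\begin{proof}
By uniqueness $T(\bar w)=\overline{T(w)}$. Since $g(-\lambda)=-\log b$, the
point $T^{-1}(-\lambda)$ is therefore $b$ or $-b$. It is $-b$, because $T$ has
no zeros and so is positive on $(0,\sqrt b)$.

Observe that $H=\{w\in\bD: w^{2^m}\notin(-1,-b]\text{ for all }m\ge1\}$. The
domains $H_n=\{w\in H:|w|<b^{2^{-n}}\}$ are star-shaped and exhaust $H$. The
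first one is the disc $|w|<\sqrt b$, and $w\mapsto w^2$ maps $H_{n+1}$ into
$H_n\setminus\{-b\}$. Suppose that $T$ has been continued to $H_n$ and
satisfies \eqref{bott}. Then $T(v)=-\lambda$ forces $|v|=b$, hence $v=-b$. Thus
$w^2(T(w^2)+\lambda)$ is analytic and zero-free in $H_{n+1}$, and equals $1$ at
the origin. Its square root with value $1$ at the origin, divided by $w$,
continues $T$ to $H_{n+1}$. The first identity in \eqref{bott} holds by
construction, and the second follows from it and $g\circ P=2g$.
\end{proof}

This continuation is the Green's mapping of \cite{BMY}, since both invert the
B\"ottcher function near $w=0$.

\subsection{The Imaginary Part of Green's Mapping}

For $t>0$ consider the open ellipse
\[
 \cE(t)=\{z=x+iy:\ |z|^2+ty^2<\lambda^2\}.
\]

\begin{lemma}\label{l-ell}
If $P(z)\in\cE(t)$, then $z\in\cE(2\lambda t)$.
\end{lemma}

\begin{proof}
We have $\Im P(z)=2xy$. Since $\lambda>2$, we also have
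$|z|^4\ge\frac2\lambda x^2|z|^2$. Therefore
\begin{align*}
 0<\lambda^2-|P(z)|^2-t(2xy)^2
 &=2\lambda(x^2-y^2)-|z|^4-4tx^2y^2\\
 &\le\frac{2x^2}{\lambda}\big(\lambda^2-|z|^2-2\lambda ty^2\big),
\end{align*}
and the last bracket must be positive.
\end{proof}

\begin{prop}\label{p-im}
For $w\in H$ with $|w|\ge b/2$,
\[
 |\Im T(w)|\le C_1(1-|w|)^\beta .
\]
\end{prop}

\begin{proof}
The open set $\cE(1)$ contains $E_0$, so it contains $\{g<\delta\}$ for some
$\delta>0$. Put $z=T(w)$ and $h=g(z)=-\log|w|$. As $0<h\le\frac2b(1-|w|)$, it
suffices to show that $|\Im z|\le Ch^\beta$. This is clear if $h\ge\delta$,
because $z$ lies in the compact set $\{g\le\log(2/b)\}$.

If $h<\delta$, choose $n\ge0$ with $2^nh<\delta\le2^{n+1}h$. Then
$g(P^{\circ n}(z))=2^nh<\delta$, so $P^{\circ n}(z)\in\cE(1)$. By
Lemma~\ref{l-ell}, $z\in\cE((2\lambda)^n)$. Hence
\[
 |\Im z|<\lambda(2\lambda)^{-n/2}=\lambda\,2^{-\beta n}
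 \le\lambda\,(2h/\delta)^\beta. \qedhere
\]
\end{proof}

\section{Preparation II}

\subsection{The Good Set $F_N$ and the Slits}

Write $d(w)=\dist(w,\bC\setminus H)$. For $w\in\bD$ we have $d(w)\le1-|w|$.

\begin{lemma}\label{l-dist}
Let $\psi\in F_N$ and $w=re^{-i\pi\psi}$ with $b\le r<1$. Then
\[
 1-r\le C_2\,2^N d(w).
\]
In particular $w\in H$.
\end{lemma}

\begin{proof}
Let $v\notin H$. If $|v|\ge1$, then $1-r\le|w-v|$. Otherwise
$v=se^{-i\pi k/2^m}\in S_{k,m}$, and we may choose $k$ so that
$u=\psi-k2^{-m}$ lies in $[-1,1]$. Here $s\ge b$ and $1-s\le\pi a2^{-m}$. Since
$|w-v|^2=(r-s)^2+4rs\sin^2(\pi u/2)$, we get
\begin{equation}\label{slit}
 |w-v|\ge2b\,|\psi-k2^{-m}|,\qquad 1-r\le|w-v|+\pi a2^{-m}.
\end{equation}
Both $0$ and $1$ occur among $\varepsilon_{m+1},\dots,\varepsilon_{m+N+2}$, so
$2^m\psi$ is at distance at least $2^{-N-2}$ from the integers. The first
inequality in \eqref{slit} now gives $2^{-m}\le2^{N+1}|w-v|/b$. The second then
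gives $1-r\le(1+2^{N+1}\pi a/b)\,|w-v|$.
\end{proof}

\subsection{Hausdorff Dimension of $F_N$}

\begin{prop}\label{p-dim}
$\Hdim(F_N)\ge N/(N+1)$.
\end{prop}

\begin{proof}
Put $L=N+1$. Choose the digits $\varepsilon_k$ with $L\nmid k$ by independent
tosses of a fair coin, and set $\varepsilon_{jL}=1-\varepsilon_{jL-1}$ for
$j\ge1$. Any $N+2$ consecutive digits include a pair
$\varepsilon_{jL-1},\varepsilon_{jL}$. So the distribution $\mu$ of
$\sum\varepsilon_k2^{-k}$ is a probability measure on $F_N$.

A half-open dyadic interval of length $2^{-jL}$ has mass at most $2^{-jN}$. An
interval $I$ with $2^{-(j+1)L}<|I|\le2^{-jL}$, $j\ge0$, meets at most two of
them, whence $\mu(I)\le2^{1-jN}\le2^{N+1}|I|^{N/L}$. Thus
$\sum|I|^{N/L}\ge2^{-N-1}$ for every cover of $F_N$ by intervals of length at
most $1$.
\end{proof}

\section{Integral Estimates}

\subsection{Reduction to the Imaginary Part}

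\begin{prop}\label{p-cauchy}
For $w\in H$ with $|w|\ge b$,
\[
 |T''(w)|\le C_3\,\frac{(1-|w|)^\beta}{d(w)^2}.
\]
\end{prop}

\begin{proof}
Put $\rho=b\,d(w)/2$. Every $v$ in the closed disc $|v-w|\le\rho$ satisfies
$v\in H$, $|v|\ge b/2$ and $1-|v|\le2(1-|w|)$. So $T$ is analytic on this disc,
and $|\Im T|\le C_12^\beta(1-|w|)^\beta$ there by Proposition~\ref{p-im}.
Inserting the Taylor series of $T$ at $w$ shows that
\[
 T''(w)=\frac{2i}{\pi\rho^2}\int_0^{2\pi}
 \Im T(w+\rho e^{i\theta})\,e^{-2i\theta}\,d\theta .
\]
Hence $|T''(w)|\le4\rho^{-2}C_12^\beta(1-|w|)^\beta$.
\end{proof}

\subsection{Proof of the Main Theorem \ref{main}}

Let $\psi\in F_N$ and $\zeta=e^{-i\pi\psi}$. By Lemma~\ref{l-dist} and
Proposition~\ref{p-cauchy},
\[
 \int_b^1|T''(r\zeta)|\,dr\le C_3C_2^2\,4^N\int_b^1(1-r)^{\beta-2}\,dr
 \le\frac{C_3C_2^2}{\beta-1}\,4^N .
\]
The function $T(w)-1/w$ is analytic for $|w|<\sqrt b$, so its second derivative
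$T''(w)-2w^{-3}$ is bounded for $|w|\le b$. Since
$\int_{r_0}^12r^{-3}dr<r_0^{-2}$ for $0<r_0<1$, we obtain \eqref{main-int} and
then \eqref{main-r0}. The dimension bound is Proposition~\ref{p-dim}. \qed

\subsection{Almost Every Direction is Good}

The set $\bigcup_NF_N$ has measure zero, but the same estimates apply to many
more directions.

\begin{cor}
Let $\lambda>2$. Then $e^{-i\pi\psi}$ is a good direction for $T$ for all
$\psi\in[0,2]$ outside a set of Hausdorff dimension at most $2/(1+\beta)<1$.
\end{cor}

\begin{proof}
Fix $1<\tau<(1+\beta)/2$. Let $B$ be the set of $\psi\in[0,2]$ such that
$\dist(\psi,2^{-m}\bZ)<2^{-\tau m}$ for infinitely many $m$. For each $m$ this
condition confines $\psi$ to $2^{m+1}+1$ intervals of length $2^{1-\tau m}$, so
$\Hdim(B)\le1/\tau$.

If $\psi\notin B$, then $\psi$ is not a dyadic rational, and there is
$\sigma>0$ with $|\psi-k2^{-m}|\ge\sigma2^{-\tau m}$ for all $k\in\bZ$ and
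$m\ge1$. Let $w=re^{-i\pi\psi}$ with $b\le r<1$, and let $v$ be a point of
$\bC\setminus H$ nearest to $w$. Either $|v|\ge1$ or \eqref{slit} applies, since
its proof made no use of $F_N$. In both cases
\[
 1-r\le d(w)+\pi a\Big(\frac{d(w)}{2b\sigma}\Big)^{1/\tau}
 \le C(\psi,\tau)\,d(w)^{1/\tau}.
\]
By Proposition~\ref{p-cauchy}, $|T''(w)|\le C'(\psi,\tau)(1-r)^{\beta-2\tau}$.
This is integrable because $\beta-2\tau>-1$. Now let $\tau$ increase to
$(1+\beta)/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{anderson} J.~M. Anderson. Category theorems for certain Banach spaces
of analytic functions. \emph{J. Reine Angew. Math.}, 249:83--91, 1971.

\bibitem{AJ} M.~Arsove and G.~Johnson. \emph{A conformal mapping technique for
infinitely connected regions}. Mem. Amer. Math. Soc. 91, 1970.

\bibitem{beurling} A.~Beurling. Ensembles exceptionnels. \emph{Acta Math.},
72:1--13, 1940.

\bibitem{BK} L.~Bia\l as-Cie\.z and M.~Kosek. Iterated function systems and
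\L ojasiewicz--Siciak condition of Green's function. \emph{Potential Anal.},
34:207--221, 2011.

\bibitem{BMY} I.~Binder, P.~F.~X. M\"uller, and P.~Yuditskii. Green's mapping
and Julia sets. arXiv:2508.04207, 2025.

\bibitem{bourgain} J.~Bourgain. Boundedness of variation of convolution of
measures. \emph{Math. Notes}, 54:995--1001, 1993.

\bibitem{CG} L.~Carleson and T.~W. Gamelin. \emph{Complex Dynamics}. Springer,
1993.

\bibitem{JM97} P.~W. Jones and P.~F.~X. M\"uller. Radial variation of Bloch
functions. \emph{Math. Res. Lett.}, 4:395--400, 1997.

\bibitem{JM99} P.~W. Jones and P.~F.~X. M\"uller. Universal covering maps and
radial variation. \emph{Geom. Funct. Anal.}, 9:675--698, 1999.

\bibitem{LS} G.~Levin and M.~Sodin. Polynomials with disconnected Julia sets
and Green maps. Preprint 23/1990--91, Hebrew University of Jerusalem.

\bibitem{milnor} J.~Milnor. \emph{Dynamics in One Complex Variable}. Third
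edition, Princeton University Press, 2006.

\bibitem{protin} F.~Protin. \L S condition for filled Julia sets in $\bC$.
arXiv:1707.07359, 2017.

\bibitem{SY} M.~Sodin and P.~Yuditskii. The limit-periodic finite-difference
operator on $\ell^2(\bZ)$ associated with iterations of quadratic polynomials.
\emph{J. Statist. Phys.}, 60:863--873, 1990.

\end{thebibliography}
\end{document}
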